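\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,thmtools,hyperref}

\DeclareMathOperator{\anti}{\mathsf{s}}
\DeclareMathOperator{\shuffle}{\mathsf{Shuffle}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\defterm}[1]{\textbf{\boldmath #1}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bl}{\pmb{\ell}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\OGP}{\mathbf{OGP}}
\newcommand{\OSC}{\mathbf{OSC}}

\numberwithin{equation}{section}
\declaretheorem[style=plain,numberwithin=section]{theorem}
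\declaretheorem[style=plain,sibling=theorem]{lemma}
\declaretheorem[style=plain,sibling=theorem]{corollary}
\declaretheorem[style=plain,sibling=theorem]{proposition}
\declaretheorem[style=definition,sibling=theorem]{definition}
\declaretheorem[style=definition,qed=$\blacktriangleleft$,sibling=theorem]{example}

\begin{document}
\title{Antipodes of ordered complexes and ordered permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one antipode formula for a family of Hopf monoids that includes ordered generalized permutahedra, arbitrary ordered simplicial complexes, and the Hadamard product of $\bL^*$ with any linearized Hopf monoid. The formula lists the nonzero terms, each once and with coefficient $\pm1$, by a local condition on cuts of the order. It strengthens the formula of Castillo, Martin and Samper for ordered generalized permutahedra, and it proves their conjecture that the antipode of prefix-pure complexes is multiplicity-free. We also compute the antipode for the ordered generalized permutahedra of any finite reflection group. There the largest absolute value of a coefficient is $2^b$, where $b$ is the number of components of type $D$ or $E$.
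\end{abstract}
\maketitle

\section{Introduction}

Takeuchi's formula expresses the antipode of a connected Hopf monoid as a large alternating sum, and the antipode problem is to determine what survives cancellation. Aguiar and Ardila \cite{AA} solved it for the Hopf monoid $\GP$ of generalized permutahedra. Castillo, Martin and Samper \cite[Thm.~5.1]{CMS20} then treated $\OGP=\bL^*\times\GP$, in which each polytope comes with a linear order of the coordinates and orders multiply by shuffling. Their coefficients are Euler characteristics of \emph{Scrope complexes}, which are built from normal cones, and each is $0$, $1$ or $-1$.

In the full version of their paper, they extend this formula to the Hopf monoid $\OGP_+$ of possibly unbounded polyhedra, and they obtain another formula for facet-initial ordered simplicial complexes \cite[Thms.~1.4 and~1.5]{CMS24}. On this evidence they conjecture that the antipode is multiplicity-free on all \emph{prefix-pure} ordered complexes, which form the largest Hopf class of pure complexes \cite[Conj.~1.6]{CMS24}. Such a complex need not come from a generalized permutahedron, so the argument by normal cones is not available.

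Our first main result (Theorem~\ref{thm:main}) is an antipode formula for every Hopf monoid \defterm{of shuffle type}. This family contains $\OGP$, $\OGP_+$, the Hopf monoid of every Hopf class, and $\bL^*\times\bH$ for every linearized Hopf monoid $\bH$, commutative or not. The formula involves no Euler characteristics and has no vanishing summands. Its terms are indexed by \defterm{critical} sets of cuts, which are recognized by looking at two consecutive blocks at a time. The conjecture follows, even without the hypothesis of purity (Corollary~\ref{cor:conjecture}). For $\OGP$, being critical is a matter of which submodular inequalities are tight (Proposition~\ref{prop:submodular}). The proof also gives a sign-reversing involution for the further cancellation that occurs on summing over all orders (Proposition~\ref{prop:symm}), a problem raised in \cite[\S5]{CMS20}.

Our second main result (Theorem~\ref{thm:coxeter}) computes the antipode when the symmetric group is replaced by any finite reflection group. The antipode is multiplicity-free exactly when the Coxeter diagram has no branch node, and each branch node doubles the largest coefficient. Thus the phenomenon found in \cite{CMS20} persists in types $B$, $F$, $H$ and $I$, and it fails in types $D$ and $E$.

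Two ingredients come from earlier work. Benedetti and Bergeron \cite[\S2]{BB} proved that $\bL\times\bH$ has a multiplicity-free antipode when $\bH$ is linearized; in $\bL$, orders multiply by concatenation. Their theorem does not cover $\bL^*$, which is not linearized, or ordered complexes, whose contractions depend on the order. However, our Lemma~\ref{lem:fiber} adapts their analysis of like terms, and Corollary~\ref{cor:dual} places the two settings in a single statement. Second, Scrope complexes occur as ``interval systems'' in the work of Babson and Hersh \cite[\S2]{BH}, and Proposition~\ref{prop:greedy} is a version of their matching.

\section{Background and notation}

Vector spaces are over a field of characteristic zero. We refer to \cite{AA,AM10} for Hopf monoids and to \cite{AA,PRW} for generalized permutahedra.

\subsection{Linear orders and cuts}

Let $\bl[I]$ be the set of linear orders on a finite set $I$ of size $n\geq1$. Once $w\in\bl[I]$ is fixed, we use it to identify $I$ with $[n]$, and we write $(a,b]=\{a+1,\dots,b\}$. A \defterm{cut} is an element $c\in[n-1]$, thought of as a separator between $c$ and $c+1$. A set of cuts $S=\{s_1<\dots<s_{k-1}\}$ determines a set composition of $I$ with \defterm{blocks}
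\[(s_0,s_1]\,|\,(s_1,s_2]\,|\cdots|\,(s_{k-1},s_k],\qquad s_0=0,\quad s_k=n.\]
For $u\in\bl[I]$, put
\[D(w,u)=\{c\in[n-1]:\ w(c+1)\text{ precedes }w(c)\text{ in }u\}.\]
Thus $u$ is a shuffle of the blocks of $S$, each ordered by $w$, if and only if $D(w,u)\subseteq S$.

\subsection{Ordered complexes}

An \defterm{ordered complex} on $I$ consists of $w\in\bl[I]$ and a simplicial complex $\Sigma\subseteq2^I$ containing $\emptyset$. We assume neither that $\Sigma$ is pure nor that every singleton is a face. The \defterm{greedy facet} $\varphi$ is built by scanning $I$ in the order $w$ and adding each element whenever the result is a face. For an initial segment $A$ of $w$, the \defterm{restriction} and \defterm{contraction} are
\[\Sigma|A=\{\sigma\in\Sigma:\ \sigma\subseteq A\},\qquad
\Sigma/A=\{\sigma\subseteq I\sm A:\ \sigma\cup(\varphi\cap A)\in\Sigma\}.\]
These are the operations of \cite{CMS20,CMS24}, since $\varphi\cap A$ is the lexicographically first facet of $\Sigma|A$.

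\subsection{Generalized permutahedra}\label{sec:gp}

A \defterm{generalized permutahedron} is a polytope $\pp\subset\Rr^I$ whose edges are parallel to vectors $e_i-e_j$. It is determined by its submodular function $z(A)=\max_{x\in\pp}\sum_{i\in A}x_i$. The face on which this maximum is attained is a product $\pp|A\times\pp/A$, and the factors have submodular functions $T\mapsto z(T)$ and $T\mapsto z(A\cup T)-z(A)$. The coproduct in $\GP$ is $\pp\mapsto\pp|A\otimes\pp/A$, and the product is the Cartesian product \cite{AA}.

For a set composition $A$, let $\pp_A$ be the face maximized by the functionals that are constant on the blocks of $A$ and decrease strictly from each block to the next. Each face $\qq$ has a \defterm{normal preposet} \cite[\S3]{PRW}. This is a partition of $I$ into $m=n-\dim\qq$ sets $B_1,\dots,B_m$, with a partial order $\prec$ on them, having the following property: $\pp_A=\qq$ if and only if each $B_i$ lies in a block of $A$, and $B_i$ lies in a strictly earlier block than $B_j$ whenever $B_i\prec B_j$.

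\section{Hopf monoids}

All our Hopf monoids are connected. For $I\neq\emptyset$, Takeuchi's formula for the antipode is
\begin{equation}\label{eq:takeuchi}
\anti=\sum_A(-1)^{|A|}\mu_A\Delta_A,
\end{equation}
where $A$ runs over the set compositions of $I$ and $|A|$ is the number of blocks \cite[Prop.~8.13]{AM10}. The antipode is \defterm{multiplicity-free} in a basis if its matrix entries lie in $\{0,1,-1\}$. As in \cite{BB}, a Hopf monoid with a chosen basis is \defterm{linearized} if a product of basis elements is a basis element, and each coproduct of a basis element is zero or a tensor of two basis elements.

\subsection{Hopf monoids of shuffle type}

Let $\bh$ be a set species with an associative product $\bh[I]\times\bh[J]\to\bh[I\sqcup J]$, written $(x,y)\mapsto xy$, whose unit is the only element of $\bh[\emptyset]$.

\begin{definition}\label{def:shuffle}
A Hopf monoid $\bO$ is \defterm{of shuffle type} if each $\bO[I]$ has a basis consisting of some of the symbols $w\otimes x$, with $w\in\bl[I]$ and $x\in\bh[I]$, such that the following hold.
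\begin{enumerate}
\item[(O1)] The product of the basis elements $w_1\otimes x_1$ and $w_2\otimes x_2$ is $\sum_{u\in\shuffle(w_1,w_2)}u\otimes x_1x_2$. In particular, every summand is a basis element.
\item[(O2)] The coproduct $\Delta_{A,B}(w\otimes x)$ is zero unless $A$ is an initial segment of $w$. When nonzero, it is a tensor $(w|_A\otimes x')\otimes(w|_B\otimes x'')$ of two basis elements.
\end{enumerate}
\end{definition}

The elements $x'$ and $x''$ may depend on $w$ as well as on $x$.

\begin{example}
If each $\bh[I]$ is a singleton, all symbols are used, and the coproduct is nonzero on every initial segment, then we obtain the Hopf monoid $\bL^*$. More generally, $\bL^*\times\bH$ is of shuffle type for every linearized $\bH$. This covers $\OGP$ and $\bL^*\times\GP_+$, where $\GP_+$ is the Hopf monoid of extended generalized permutahedra. A Hopf submonoid spanned by part of the basis is again of shuffle type, and $\OGP_+\subseteq\bL^*\times\GP_+$ is one such \cite[Thm.~3.3]{CMS20}.
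\end{example}

\subsection{The Hopf monoid of ordered complexes}\label{sec:osc}

Let $\OSC[I]$ have as basis all ordered complexes $w\otimes\Sigma$ on $I$. Define the product by (O1), using the join of complexes, and define the coproduct by (O2), with $x'=\Sigma|A$ and $x''=\Sigma/A$. The construction is that of \cite[Thm.~6.2]{CMS20}, and we check that it does not need purity.

The greedy facets of $\Sigma|A$ and $\Sigma/A$ are $\varphi\cap A$ and $\varphi\sm A$. Hence any sequence of restrictions and contractions that isolates $(a,b]$ produces the complex
\begin{equation}\label{eq:complex-minor}
\Sigma(a,b]=\{\sigma\subseteq(a,b]:\ \sigma\cup(\varphi\cap[a])\in\Sigma\},
\end{equation}
which gives coassociativity. Under any shuffle, the greedy facet of a join is the union of the two greedy facets. So restriction and contraction commute with joins, and compatibility follows from compatibility in $\bL^*$. Thus $\OSC$ is a Hopf monoid of shuffle type. The Hopf monoid of any Hopf class is a Hopf submonoid of $\OSC$ spanned by part of the basis.

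\subsection{Minors}

Fix a basis element $w\otimes x$ in a Hopf monoid of shuffle type. For a set of cuts $S$, write $\mu_S$ and $\Delta_S$ for the iterated product and coproduct along its blocks. If
\[\Delta_S(w\otimes x)=(w_1\otimes x_1)\otimes\dots\otimes(w_k\otimes x_k),\]
put $x_S=x_1\cdots x_k$. Then $w\otimes x_S$ is a basis element by (O1). If $\Delta_S(w\otimes x)=0$, put $x_S=0$. We also put $0_S=0$, and we ignore $0$ and $n$ when they occur as elements of $S$. By (O1),
\begin{equation}\label{eq:mudelta}
\mu_S\Delta_S(w\otimes x)=\sum_{u:\ D(w,u)\subseteq S}u\otimes x_S.
\end{equation}

When $x_{\{a,b\}}\neq0$, the factor of $\Delta_{\{a,b\}}(w\otimes x)$ on the block $(a,b]$ gives the \defterm{minor} $x(a,b]$. By coassociativity, if $x_S\neq0$, then $x_T\neq0$ for all $T\subseteq S$, and
\[x_S=x(s_0,s_1]\,x(s_1,s_2]\cdots x(s_{k-1},s_k].\]

\begin{definition}
A cut $c$ \defterm{splits} $(a,b]$ if $a<c<b$, $x_{\{a,c,b\}}\neq0$, and $x(a,b]=x(a,c]\,x(c,b]$. An interval is \defterm{prime} if no cut splits it.
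\end{definition}

\begin{lemma}\label{lem:minors}
Let $S$ and $T$ be sets of cuts, and let $w_1,\dots,w_k$ be the restrictions of $w$ to the blocks of $S$.
\begin{enumerate}
\item[(a)] If $y=y_1\cdots y_k$, where each $w_j\otimes y_j$ is a basis element, then $y$ determines $y_1,\dots,y_k$.
\item[(b)] $(x_S)_T=x_{S\cup T}$.
\item[(c)] Suppose that $x_S\neq0$, that $(a,b]$ is a block of $S$, and that $a<c<b$. Then $x_{S\cup\{c\}}=x_S$ if and only if $c$ splits $(a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The compatibility axiom gives $\Delta_S\mu_S=\mathrm{id}$. The product of the $w_j\otimes y_j$ is the sum of $u\otimes y$ over all shuffles $u$, and $\Delta_S$ kills every term with $u\neq w$ by (O2). Therefore $\Delta_S(w\otimes y)=\bigotimes_j(w_j\otimes y_j)$.

(b) By compatibility, $\Delta_T\mu_S$ can be computed by first breaking each block of $S$ into blocks of $S\cup T$, and then multiplying within each block of $T$. No tensor factors are permuted, because all blocks are intervals of $w$. Hence
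\[\mu_T\Delta_T\mu_S\Delta_S=\mu_{S\cup T}\Delta_{S\cup T}.\]
Apply both sides to $w\otimes x$, and keep the terms whose order is $w$. The right side gives $w\otimes x_{S\cup T}$. On the left, use \eqref{eq:mudelta}. A summand $u\otimes x_S$ can contribute only if $u$ lists the blocks of $T$ one after another in their given order and agrees with $w$ on each. This forces $u=w$, so the left side gives $w\otimes(x_S)_T$.

(c) We pass from $\Delta_S$ to $\Delta_{S\cup\{c\}}$, and from $\Delta_{\{a,b\}}$ to $\Delta_{\{a,c,b\}}$, by applying the same coproduct to the factor on $(a,b]$. So $x_{S\cup\{c\}}\neq0$ if and only if $x_{\{a,c,b\}}\neq0$. In that case $x_{S\cup\{c\}}$ is obtained from $x_S$ by replacing $x(a,b]$ with $x(a,c]\,x(c,b]$. Now apply (a).
\end{proof}

\section{Scrope complexes}\label{sec:scrope}

For a finite set $M$ and a family of sets $\JJ$, let $\Tr(M,\JJ)$ be the family of \defterm{transversals}, that is, subsets of $M$ meeting every member of $\JJ$. Put
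\[\eps(M,\JJ)=\sum_{S\in\Tr(M,\JJ)}(-1)^{|S|}.\]
Only the traces $J\cap M$ matter, and $\eps(M,\JJ)=0$ if one of them is empty.

Now let $M\subseteq[n-1]$, and let $\JJ$ consist of nonempty intervals of the chain $M$. The subsets of $M$ that are not transversals form the Scrope complex generated by the sets $M\sm J$. Its reduced Euler characteristic is $\eps(M,\JJ)$ when $M\neq\emptyset$. Babson and Hersh \cite[\S2]{BH} construct a matching on the transversals with at most one unmatched element, and they credit to Billera and Hetyei the fact that the complex is contractible or a homotopy sphere. We need to know the unmatched element in a particular form, so we include a proof. The two-step recursion below is of the kind that defines Anick's chains \cite{Anick}.

Let $N=M\cup\{0,n\}$, and write $M_{ab}=\{c\in M:\ a<c<b\}$ for $a,b\in N$. Define
\[h(a)=\min\{b\in N:\ M_{ab}\text{ contains a member of }\JJ\},\]
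with $\min\emptyset=\infty$ and $h(\infty)=\infty$. A set $S=\{s_1<\dots<s_{k-1}\}\subseteq M$ is a transversal if and only if
\begin{equation}\label{eq:transversal}
s_i<h(s_{i-1})\qquad\text{for }1\leq i\leq k.
\end{equation}
Define a sequence by
\[t_0=0,\qquad t_1=\min(N\sm\{0\}),\qquad t_{j+1}=h(t_{j-1})\quad(j\geq1).\]
Call a transversal $S$ \defterm{greedy} if $s_j=t_j$ for $1\leq j\leq k$. There is at most one greedy transversal. By \eqref{eq:transversal}, there is one exactly when $t_0<\dots<t_k=n<t_{k+1}$ for some $k$.

\begin{proposition}\label{prop:greedy}
There is an involution on $\Tr(M,\JJ)$ that fixes the greedy transversal, if there is one, and changes the size of every other transversal by one. Hence $\eps(M,\JJ)=(-1)^{|S|}$ if there is a greedy transversal $S$, and $\eps(M,\JJ)=0$ otherwise.
\end{proposition}

\begin{proof}
Let $S$ be a transversal that is not greedy, and let $j\leq k$ be least with $s_j\neq t_j$.

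\emph{Case 1: $s_j>t_j$.} We have $t_j>s_{j-1}$. This is clear for $j=1$, and for $j\geq2$ it follows from $t_j=h(s_{j-2})$ and \eqref{eq:transversal}. Thus $t_j\in M\sm S$, and we add $t_j$ to $S$. The new transversal agrees with $t$ through position $j$, and its next entry is $s_j<h(s_{j-1})=t_{j+1}$. So it falls under Case~2 with index $j+1$.

\emph{Case 2: $s_j<t_j$.} Here $j\geq2$ by the choice of $t_1$. We delete $s_{j-1}$ from $S$. The result is a transversal, since $s_j<t_j=h(s_{j-2})$. Its entry in position $j-1$ is $s_j>t_{j-1}$, so it falls under Case~1 with index $j-1$.

The two operations are inverse to each other.
\end{proof}

\section{The antipode in a Hopf monoid of shuffle type}\label{sec:antipode}

\begin{theorem}\label{thm:main}
Let $\bO$ be a Hopf monoid of shuffle type, and let $w\otimes x\in\bO[I]$ be a basis element, where $I\neq\emptyset$. Then
\begin{equation}\label{eq:main}
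\anti(w\otimes x)=\sum_{u\in\bl[I]}\ \sum_{\substack{S\subseteq[n-1]\\ S\text{ is }D(w,u)\text{-critical}}}(-1)^{|S|+1}\,u\otimes x_S.
\end{equation}
The tensors $u\otimes x_S$ in this sum are pairwise distinct basis elements. In particular, the formula is cancellation-free and multiplicity-free.
\end{theorem}

Here a set of cuts $S$ is \defterm{$D$-critical} if $D\subseteq S$, $x_S\neq0$, and the following conditions hold.
\begin{enumerate}
\item[(C1)] Every block $(s,b]$ of $S$ with $s\in D\cup\{0\}$ is prime.
\item[(C2)] If $(a,s]$ and $(s,b]$ are consecutive blocks of $S$ and $s\notin D$, then $s$ does not split $(a,b]$, but $s$ splits $(a,c]$ for every cut $c$ that splits $(s,b]$.
\end{enumerate}

To prove the theorem, we first describe the sets of cuts that give like terms. The next lemma is the counterpart of \cite[Lemmas 2.2--2.4]{BB}.

\begin{lemma}\label{lem:fiber}
Let $y\in\bh[I]$, and suppose that $\FFF=\{S:\ x_S=y\}$ is nonempty.
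\begin{enumerate}
\item[(a)] The family $\FFF$ has a greatest element $M$. If $S\in\FFF$ and $S\subseteq T\subseteq M$, then $T\in\FFF$.
\item[(b)] If $(a,b]$ is a block of some $S\in\FFF$, then $M_{ab}$ is the set of cuts that split $(a,b]$.
\item[(c)] For $a<b$ in $N=M\cup\{0,n\}$, call $(a,b]$ \defterm{good} if $x(a,b]$ is the product of the minors on the blocks of $M$ inside $(a,b]$, and \defterm{bad} otherwise. Every subinterval of a good interval with endpoints in $N$ is good. Moreover,
\[\FFF=\Tr(M,\JJ),\qquad\text{where }\JJ=\{M_{ab}:\ (a,b]\text{ is bad}\}.\]
The members of $\JJ$ are nonempty, and $M_{ab}$ contains one if and only if $(a,b]$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Lemma~\ref{lem:minors}(b). If $S,T\in\FFF$, then $x_{S\cup T}=(x_S)_T=(x_T)_T=y$. So $\FFF$ is closed under union, and $M$ exists. If $S\in\FFF$ and $S\subseteq T\subseteq M$, then $x_T=(x_S)_T=(x_M)_T=x_M=y$.

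(b) Let $a<c<b$. By (a), we have $c\in M$ if and only if $S\cup\{c\}\in\FFF$. Apply Lemma~\ref{lem:minors}(c).

(c) Let $S\subseteq M$, so that $x_S\neq0$. Group the factors of $y=x_M$ according to the blocks of $S$. By Lemma~\ref{lem:minors}(a), we have $S\in\FFF$ if and only if every block of $S$ is good. The blocks of $M$ are good, so $(a,b]$ is good if and only if $M\sm M_{ab}\in\FFF$. By (a), this property passes to subintervals.

If $(a',b']$ is bad, then it is not a block of $M$, so $M_{a'b'}\neq\emptyset$. An inclusion $M_{a'b'}\subseteq M_{ab}$ then forces $a\leq a'<b'\leq b$, and hence $(a,b]$ is bad. Thus $M_{ab}$ contains a member of $\JJ$ exactly when $(a,b]$ is bad. It follows that $S\subseteq M$ is a transversal exactly when all its blocks are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (O2), only set compositions given by cuts of $w$ contribute to \eqref{eq:takeuchi}. Fix $u$ and $y$, and put $D=D(w,u)$. By \eqref{eq:mudelta}, the coefficient of $u\otimes y$ in $\anti(w\otimes x)$ is
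\begin{equation}\label{eq:coefficient}
\sum_{S\supseteq D,\ x_S=y}(-1)^{|S|+1}.
\end{equation}
If the index set is empty, then $u\otimes y$ occurs on neither side of \eqref{eq:main}. Otherwise, take $M$ and $\JJ$ from Lemma~\ref{lem:fiber}. Then $D\subseteq M$, and the index set is $\Tr(M,\JJ_D)$, where $\JJ_D=\JJ\cup\{\{d\}:d\in D\}$. The function $h$ for this family is
\[h(a)=\min\{c\in N:\ c>a,\text{ and }(a,c]\text{ is bad or }M_{ac}\cap D\neq\emptyset\}.\]
By Proposition~\ref{prop:greedy} and the uniqueness of the greedy transversal, it suffices to prove that a transversal $S$ is greedy if and only if it satisfies (C1) and (C2).

By definition, $S$ is greedy if and only if $s_1=t_1$ and $h(a)=b$ for all consecutive blocks $(a,s]$ and $(s,b]$ of $S$. The equality $s_1=t_1$ says that $M_{0s_1}=\emptyset$. By Lemma~\ref{lem:fiber}(b), it says that the first block is prime. Now consider consecutive blocks $(a,s]$ and $(s,b]$. We have $h(a)>s$ by \eqref{eq:transversal}.

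Suppose that $s\in D$. Then $h(a)$ is the successor of $s$ in $N$. So $h(a)=b$ if and only if $M_{sb}=\emptyset$, that is, if and only if $(s,b]$ is prime. This accounts for (C1).

Suppose that $s\notin D$, and let $c\in N$ with $s<c\leq b$. Since $D\subseteq S$, we have $M_{ac}\cap D=\emptyset$. Both $(a,s]$ and $(s,c]$ are good, the latter because it lies in $(s,b]$. Hence $(a,c]$ is good if and only if $x(a,c]=x(a,s]\,x(s,c]$. As $a,s,c\in N$, we have $x_{\{a,s,c\}}\neq0$, so this equality says that $s$ splits $(a,c]$. Therefore $h(a)=b$ if and only if $s$ does not split $(a,b]$ but splits $(a,c]$ for every $c\in M_{sb}$. By Lemma~\ref{lem:fiber}(b), this is (C2).
\end{proof}

Families of transversals are closed under intersection, and this allows a further Hadamard factor that need not be linearized.

\begin{corollary}\label{cor:dual}
Let $\bO$ be of shuffle type, and let $\bK$ be a linearized Hopf monoid with finite-dimensional components. Give $\bK^*$ the dual basis. Then the antipode of $\bO\times\bK^*$ is multiplicity-free.
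\end{corollary}

\begin{proof}
The operator $\mu_A\Delta_A$ on $\bK^*$ is the transpose of the same operator on $\bK$. So the coefficient of $(u\otimes y)\otimes\eta^*$ in $\anti((w\otimes x)\otimes\xi^*)$ is the sum of $(-1)^{|S|+1}$ over all $S$ such that
\[D(w,u)\subseteq S,\qquad x_S=y,\qquad\eta_S=\xi.\]
Here $\eta_S$ is computed from $w\otimes\eta$ in $\bL^*\times\bK$. Each condition defines either the empty family or the transversals of a family of intervals; for the last two conditions this is Lemma~\ref{lem:fiber}. Now
\[\Tr(M,\JJ)\cap\Tr(M',\JJ')=\Tr(M\cap M',\JJ\cup\JJ'),\]
and an interval of $M$ or $M'$ meets $M\cap M'$ in a possibly empty interval. Apply Proposition~\ref{prop:greedy}.
\end{proof}

Taking $\bO=\bL^*$ and transposing recovers the theorem of Benedetti and Bergeron for $\bL\times\bK$.

\section{The antipodes in \texorpdfstring{$\OSC$ and $\OGP$}{OSC and OGP}}

In these two Hopf monoids $x_S$ is never zero. To apply Theorem~\ref{thm:main}, we need only say when a cut splits an interval.

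\subsection{Ordered complexes}

\begin{corollary}\label{cor:conjecture}
The antipode of an ordered complex $w\otimes\Sigma$ is given by \eqref{eq:main}. For $a<c<b$, the cut $c$ splits $(a,b]$ if and only if no minimal nonface of $\Sigma(a,b]$ meets both $(a,c]$ and $(c,b]$. In particular, the Hopf monoid of every Hopf class has a multiplicity-free antipode, and \cite[Conj.~1.6]{CMS24} holds.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies by \S\ref{sec:osc}, and the antipode of a Hopf submonoid is obtained by restriction. The condition on minimal nonfaces says that $\Sigma(a,b]$ is the join of a complex on $(a,c]$ and a complex on $(c,b]$. The factors of such a join are necessarily its restriction $\Sigma(a,c]$ and its contraction $\Sigma(c,b]$.
\end{proof}

\begin{example}
Let $w=1234$, and let $\Sigma=\langle13,14,23\rangle$ be a path with three edges. This complex is not a matroid, and its greedy facet $13$ is not an initial segment. By \eqref{eq:complex-minor}, the cut $2$ splits $(0,3]$, $(1,3]$ and $(1,4]$, and there are no other splittings. The set $\{3\}$ fails (C1). The sets $\{1\}$ and $\{1,3\}$ fail (C1) if $1\in D$, and they fail (C2) otherwise. Write $U_D$ for the sum of all $u$ with $D(w,u)=D$. The other five sets of cuts give
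\begin{align*}
\anti(w\otimes\Sigma)={}&-U_\emptyset\otimes\Sigma+(U_\emptyset+U_2)\otimes\langle13,14,23,24\rangle\\
&-(U_2+U_{12})\otimes\langle13,14\rangle-(U_2+U_{23})\otimes\langle13,23\rangle\\
&+(U_2+U_{12}+U_{23}+U_{123})\otimes\langle13\rangle.
\end{align*}
The five groups come from $S=\emptyset$, $\{2\}$, $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$, in that order.
\end{example}

\subsection{Ordered generalized permutahedra}

\begin{proposition}\label{prop:submodular}
Let $\pp$ be a generalized permutahedron of any dimension, with submodular function $z$. The antipode of $w\otimes\pp$ is given by \eqref{eq:main}, where for $a<c<b$ the cut $c$ splits $(a,b]$ if and only if
\[z([c])+z([a]\cup(c,b])=z([a])+z([b]).\]
\end{proposition}

\begin{proof}
The polytope $\pp(a,c]\times\pp(c,b]$ is the face of $\pp(a,b]$ on which $\sum_{i\in(a,c]}x_i$ is largest. So $c$ splits $(a,b]$ exactly when this sum is constant on $\pp(a,b]$. The minor has submodular function $T\mapsto z([a]\cup T)-z([a])$. Hence the maximum of the sum is $z([c])-z([a])$, and its minimum is $z([b])-z([a]\cup(c,b])$.
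\end{proof}

For an ordered matroid, $z$ is the rank function. For the standard permutahedron nothing splits, so every $S\supseteq D$ is $D$-critical.

The map $\pp\mapsto\sum_w w\otimes\pp$ is a Hopf morphism \cite[Thm.~3.2]{CMS20}. The Aguiar--Ardila formula therefore implies that, for each face $\qq$ of $\pp$, the coefficient of $u\otimes\qq$ in $\sum_w\anti(w\otimes\pp)$ is $(-1)^{n-\dim\qq}$. Many orders $w$ may contribute to this coefficient. We pair them off using the involution principle of Garsia and Milne \cite{GM}.

\begin{proposition}\label{prop:symm}
Fix a face $\qq$ of $\pp$ and an order $u$, and let $c_w$ be the coefficient of $u\otimes\qq$ in $\anti(w\otimes\pp)$. The construction below is an involution on $\{w:\ c_w\neq0\}$ with exactly one fixed point. At that point $c_w=(-1)^{n-\dim\qq}$, and elsewhere the involution reverses the sign of $c_w$.
\end{proposition}

\begin{proof}
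Let $\AAA$ be the family of set compositions $A$ with $\pp_A=\qq$. Listing each block in the order $u$ identifies set compositions with pairs $(w,S)$ such that $D(w,u)\subseteq S$. The involutions used to evaluate \eqref{eq:coefficient}, one for each $w$, thus combine into an involution $\iota_u$ of $\AAA$. It changes the parity of $|A|$ except at its fixed points. These correspond to the orders $w$ with $c_w\neq0$, and $c_w=(-1)^{|A|}$ for the corresponding $A$.

Number the parts $B_1,\dots,B_m$ of the normal preposet of $\qq$ so that $B_i\prec B_j$ implies $i<j$. Choose an order $u^*$ that lists $B_m$ first, then $B_{m-1}$, and so on. We claim that $B=B_1|\cdots|B_m$ is the only fixed point of $\iota_{u^*}$.

Indeed, an order $w$ obtained from $\AAA$ using $u^*$ lists the sets $B_i$ one after another, in a sequence that extends $\prec$. Let $M$ be the set of $m-1$ cuts between them. Then $D=D(w,u^*)$ consists of the cuts in $M$ at which the subscript increases. If $B_i\prec B_j$, then some cut in $D$ separates $B_i$ from $B_j$. By \S\ref{sec:gp}, the sets $S$ that occur with this $w$ are therefore exactly those with $D\subseteq S\subseteq M$. If $D\neq M$, their signs sum to zero; since at most one is fixed, none is. If $D=M$, then the only composition that occurs is $B$. This proves the claim.

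Start at a fixed point of $\iota_u$ and apply $\iota_{u^*},\iota_u,\iota_{u^*},\dots$ in turn. Stop when the next map fixes the current composition. This traces a path in the union of two matchings. It ends either at another fixed point of $\iota_u$ after an odd number of steps, or at $B$ after an even number of steps. In the first case, pair the two ends. The second case occurs for exactly one starting point, namely the other end of the (possibly trivial) path from $B$. Its sign is $(-1)^m=(-1)^{n-\dim\qq}$.
\end{proof}

\section{The antipode for other reflection groups}

Let $W$ be a finite reflection group acting on a Euclidean space $V$, with roots normalized to unit length and with Coxeter diagram $\Gamma$; see \cite{Hum}. Put $d=\dim V-|\Gamma|$. A \defterm{generalized $W$-permutahedron} is a polytope $\pp\subset V$ whose edges are parallel to roots. Equivalently, its normal fan coarsens the Coxeter fan \cite{ACEP}. So each relatively open cone $F$ of the Coxeter fan determines a face $\pp_F$, on which the functionals in $F$ are maximized.

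Chambers take the place of linear orders. For a cone $F$ and a chamber $u$, the \defterm{Tits product} $Fu$ is the chamber containing $\lambda+\delta\xi$, for $\lambda\in F$, $\xi\in u$ and small $\delta>0$. On the span of the symbols $w\otimes\pp$, with $w$ a chamber, define the \defterm{antipode} by
\begin{equation}\label{eq:coxeter}
\anti_W(w\otimes\pp)=\sum_F(-1)^{\dim F}\sum_{u:\ Fu=w}u\otimes\pp_F.
\end{equation}
This is Takeuchi's formula in the setting of hyperplane arrangements developed by Aguiar and Mahajan \cite{AM20}; we use only the displayed expression. For the symmetric group acting on $\Rr^I$, the cones $F$ are set compositions. The condition $Fu=w$ then says that $F$ is given by cuts of $w$ and that $u$ shuffles its blocks. So in this case $\anti_W$ is the antipode of $\OGP$.

Fix $w$ and $\pp$. Let $\alpha_i$, for $i\in\Gamma$, be the simple roots determined by $w$, and put
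\[D(w,u)=\{i\in\Gamma:\ \alpha_i\text{ is negative on }u\}.\]
Each edge $e$ at the vertex $v=\pp_w$ leaves $v$ in a direction $-\beta$, where $\beta$ is a positive root. Let $\supp e\subseteq\Gamma$ be the set of $i$ such that $\alpha_i$ occurs in $\beta$.

\begin{theorem}\label{thm:coxeter}
\leavevmode
\begin{enumerate}
\item[(a)] The coefficient of $u\otimes\qq$ in $\anti_W(w\otimes\pp)$ is zero unless $\qq$ is a face of $\pp$ containing $v$. For such a face it is $(-1)^d\eps(M,\JJ)$, where, with $e$ ranging over the edges of $\pp$ at $v$,
\[M=\Gamma\sm\bigcup_{e\subseteq\qq}\supp e,\qquad
\JJ=\{\supp e:\ e\not\subseteq\qq\}\cup\{\{i\}:\ i\in D(w,u)\}.\]
\item[(b)] The number $\eps(M,\JJ)$ is a product over the components of $\Gamma$. The factor from a path is zero or is given by Proposition~\ref{prop:greedy}. The factor from any other component is a difference of two such numbers.
\item[(c)] Let $b$ be the number of components of $\Gamma$ of type $D_r$ $(r\geq4)$, $E_6$, $E_7$ or $E_8$. The largest absolute value of a coefficient of $\anti_W$ is $2^b$. In particular, $\anti_W$ is multiplicity-free if and only if $b=0$.
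\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $Fu=w$, then $F$ lies in the closure of $w$. So $F$ is one of the cones
\[F_S=\{\lambda\in V:\ \langle\lambda,\alpha_i\rangle>0\text{ for }i\in S,\ \langle\lambda,\alpha_i\rangle=0\text{ for }i\notin S\},\qquad S\subseteq\Gamma.\]
We have $\dim F_S=d+|S|$, and $F_Su=w$ if and only if $D(w,u)\subseteq S$. A functional in $F_S$ is nonnegative on each positive root $\beta$, and it vanishes on $\beta$ exactly when $S$ misses the support of $\beta$. Hence $\pp_{F_S}$ contains $v$, and it contains an edge $e$ at $v$ exactly when $S\cap\supp e=\emptyset$. A face containing $v$ is determined by its edges at $v$. Therefore the conditions $F_Su=w$ and $\pp_{F_S}=\qq$ hold together if and only if $S\in\Tr(M,\JJ)$.

(b) The support $J$ of a root is connected in $\Gamma$. Indeed, the root belongs to the root system of the parabolic subgroup $W_J$ \cite[\S1.10]{Hum}. It is thus a $W_J$-image of some $\alpha_j$ with $j\in J$, and $W_J$ preserves the span of the simple roots in each component of $J$. So every member of $\JJ$ is connected, and $\eps(M,\JJ)$ factors over the components of $\Gamma$.

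We may now assume that $\Gamma$ is connected. If it is a path, then the traces of the members of $\JJ$ on $M$ are intervals. Either one of them is empty and the sum is zero, or Proposition~\ref{prop:greedy} applies. If $\Gamma$ is not a path, then by the classification it has type $D$ or $E$. It therefore has a leaf $\ell$ whose removal leaves a path. Sorting the transversals by whether they contain $\ell$ gives
\[\eps(M,\JJ)=\eps(M\sm\{\ell\},\JJ)-\eps\big(M\sm\{\ell\},\{J\in\JJ:\ \ell\notin J\}\big),\]
where the second term is replaced by zero if $\ell\notin M$. Removing the leaf $\ell$ from a connected set leaves a connected or empty set. So both terms are of the kind just treated.

(c) The upper bound follows from (b). For each of the $b$ branch nodes $c$, with neighbors $i,j,k$, take the three vectors
\[\alpha_c+\alpha_i+\alpha_j,\qquad\alpha_c+\alpha_i+\alpha_k,\qquad\alpha_c+\alpha_j+\alpha_k.\]
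Each is a root, being the image of $\alpha_c$ under two commuting simple reflections. These $3b$ roots $\beta$ are linearly independent, so the Minkowski sum $\pp$ of the segments $[0,\beta]$ is a parallelotope (a point if $b=0$). Its edges at $v=\pp_w$ have exactly the directions $-\beta$.

Take $\qq=\{v\}$, so that $M=\Gamma$. Since the simple roots are linearly independent, we may choose $u$ so that $D(w,u)$ consists of all nodes other than the branch nodes and their neighbors. By (a), the coefficient of $u\otimes\qq$ is, up to sign, the $b$th power of
\[\eps\big(\{c,i,j,k\},\ \{\{c,i,j\},\{c,i,k\},\{c,j,k\}\}\big).\]
All eight subsets containing $c$ are transversals, and their signs cancel. The other transversals are the three pairs in $\{i,j,k\}$ and the triple itself. The sum is $3-1=2$, so the coefficient is $\pm2^b$.
\end{proof}

\end{document}
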